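\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathcal]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cEnd{{\mathcal E}nd}
\def\lra{\longrightarrow}
\def\ext{{\textstyle\bigwedge}}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
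\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\shse}[3]{0\to #1\lra #2\lra #3\to 0}

\begin{document}

\title[Symplectic Grassmannians and their Tautological Sequence]{Recognizing Symplectic Grassmannians by their Tautological Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterization of symplectic Grassmannians by their varieties of minimal rational tangents due to Occhetta, Sol\'a Conde and Watanabe.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The tangent directions to the minimal rational curves through a point of a Fano manifold form a projective variety, called the variety of minimal rational tangents (VMRT). When the Picard number is one, this variety often determines the manifold. Mok \cite{Mk} and Hong and Hwang \cite{HH} proved that this is so for the rational homogeneous manifolds associated with long roots.

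Symplectic Grassmannians are associated with short roots, and their VMRT is not homogeneous. Occhetta, Sol\'a Conde and Watanabe \cite{OSWa,OSWa2} characterized them under the hypothesis that the VMRT is the right one at every point. They produce a second projective bundle structure on an auxiliary variety, using the rigidity of projective space, the theorem of Cho, Miyaoka and Shepherd-Barron, and results on extremal contractions. They then build a flag bundle and apply the characterization of complete flag manifolds by their $\P^1$-bundle structures. Later Hwang and Li \cite{HL} showed that a hypothesis at the general point suffices, by extending Tanaka's construction of Cartan connections and applying the Cartan--Fubini extension theorem. A recent long preprint of Jiang and Li \cite{JL} announces that every manifold of Picard number one with an unsplit covering family of free rational curves is homogeneous.

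Here we prove the theorem of \cite{OSWa} (Theorem \ref{thm:main} below) without any of these tools, by constructing the symplectic vector space itself. The VMRT's of the manifold $X$ provide two bundles $\cS$ and $\cR$, defined up to a twist, and one degree count gives their splitting type on every curve of the family. A K\"ahler class lifts to an extension of $\cR^\vee$ by $\cS$, which on each curve is the Euler sequence plus trivial summands. Its middle term is therefore trivial, and this maps $X$ to a Grassmannian. The symplectic form comes from the vanishing of $H^1(X,\cR)$. Besides standard facts on vector bundles, we use only the basic theory of rational curves, the simple connectedness of Fano manifolds, and the Fischer--Grauert theorem. The argument needs the hypothesis at every point, so it does not recover the stronger result of \cite{HL}.

Some of the ingredients are known. The bundles $\cS$ and $\cR$, restricted to a curve, and the sequence (\ref{eq:cotangent}) appear in \cite[Section 3]{OSWa}, and the equality $h=0$ in Proposition \ref{prop:split} is obtained in \cite[Section 4]{OSWa} by a different argument. Lemma \ref{lem:trivial} is a special case of a result of Andreatta and Wi\'sniewski \cite[Proposition 1.2]{AW}, which we reprove. Our extension is an analogue of the local twistor bundle of an almost Grassmannian structure \cite{BE}, although no connection is involved here.

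The paper is organized as follows. Section \ref{sec:prelim} collects two lemmas on rational curves, the statement of the theorem, and the language of twisted bundles. In Section \ref{sec:proj} we define $\cS$ and $\cR$ and restrict them to the curves of the family. The extension is constructed in Section \ref{sec:taut}, and the symplectic form in Section \ref{sec:form}, where the proof is completed.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$, and $\P(E)$ denotes the space of one-dimensional quotients of $E$. Holomorphic and algebraic vector bundles on a projective variety are identified by GAGA.

\subsection{Families of rational curves}

Let $X$ be a Fano manifold of Picard number one. A {\it family of rational curves} on $X$ is an irreducible component $\cM$ of the normalized space $\operatorname{RatCurves}^n(X)$ of \cite[II.2]{Ko}. We write $p:\cU\to\cM$ for the universal $\P^1$-fibration, $q:\cU\to X$ for the evaluation, and $\cM_x:=q^{-1}(x)$. Following \cite{OSWa}, the family is called {\it beautiful} if $\cM$ is proper and $q$ is smooth and surjective; $\cU$ and $\cM$ are then smooth and projective. We fix such a family. The letter $\ell$ always denotes a fiber of $p$, and for a bundle $\cW$ on $X$ we abbreviate $(q^*\cW)_{|\ell}$ to $\cW_{|\ell}$.

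Every nonzero effective divisor on $X$ is ample, and so has positive degree on $\ell$. As a consequence, any two points of $X$ are joined by a chain of curves of the family. Indeed, the quotient of $X$ by such chains is a proper morphism on a dense open subset \cite[IV.4.16]{Ko}; if its target were not a point, a divisor in the target would give a divisor in $X$ missing the general curve.

\begin{lemma}\label{lem:vertical}
Let $d$ be the relative dimension of $q$. For every $\ell$ we have $(\Omega_{\cU/X})_{|\ell}\cong\cO(1)^{d}$ and $-K_X\cdot\ell=d+2$.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$\shse{(T_{\cU/X})_{|\ell}}{(T_\cU)_{|\ell}}{(T_X)_{|\ell}},$$
whose middle term is $\cO(2)\oplus\cO^{\dim\cM}$. It shows that $H^1(\ell,(T_X)_{|\ell})=0$. Hence $\Hom(\P^1,X)$ is smooth at $q_{|\ell}$, and $\cM$ is locally its quotient by $\Aut(\P^1)$ \cite[II.1.7, II.2.15]{Ko}. On tangent spaces this says that $H^0(\ell,(T_\cU)_{|\ell})\to H^0(\ell,(T_X)_{|\ell})$ is bijective. Thus $(T_{\cU/X})_{|\ell}$ has no cohomology, so it is $\cO(-1)^d$. Taking degrees gives the second assertion.
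\end{proof}

\begin{lemma}[cf.\ \cite{AW}]\label{lem:trivial}
Assume that $q$ has connected fibers. If $\cW$ is a vector bundle on $X$ such that $\cW_{|\ell}$ is trivial for every $\ell$, then $\cW$ is trivial.
\end{lemma}

\begin{proof}
We have $q^*\cW\cong p^*p_*q^*\cW$. This gives isomorphisms $\cW_{q(u)}\to\cW_{q(u')}$, depending algebraically on $(u,u')\in\cU\times_\cM\cU$, which we call {\it transports}. The inverse of a transport is a transport.

Let $F\to X$ be the frame bundle of $\cW$, and let $Y_0$ be a point of $F$. Define $Y_{j+1}$ as the image of the morphism $Y_j\times_X\cU\times_\cM\cU\to F$ given by transport of frames. Since $p$ and $q$ are smooth and proper with connected fibers, each $Y_j$ is irreducible and complete. Moreover $Y_j\subset Y_{j+1}$, so the sequence stabilizes at an irreducible complete variety $Y\subset F$ which is invariant under transports.

The fibers of $Y\to X$ are complete and affine, hence finite. They all have the same cardinality, because any two points of $X$ are joined by a chain. A finite morphism from a variety onto a smooth variety with this property is \'etale. As the Fano manifold $X$ is simply connected, $Y$ is a section of $F$.
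\end{proof}

The {\it tangent map} $\tau:\cU\dashrightarrow\P(\Omega_X)$ is defined by the natural homomorphism $q^*\Omega_X\to\Omega_{\cU/\cM}$. Its restriction to $\cM_x$ is denoted by $\tau_x$, and the image of $\tau_x$ is the VMRT at $x$.

\begin{remark}\label{rem:O1}
If $\tau$ is a morphism, then $\tau^*\cO(1)=\Omega_{\cU/\cM}$. Indeed, $q^*\Omega_X\to\Omega_{\cU/\cM}$ factors through a map $\tau^*\cO(1)\to\Omega_{\cU/\cM}$, whose divisor of zeros contains no fiber of $p$. The general curve of the family is immersed \cite[IV.2.9]{Ko}, so this divisor has degree zero on the fibers of $p$, and it is therefore empty.
\end{remark}

\subsection{Statement of the Main Theorem}

Given integers $r\ge2$ and $m\ge1$, set
$$\cC:=\P\big(\cO_{\P^{r-1}}(2)\oplus\cO_{\P^{r-1}}(1)^{m}\big),$$
with tautological line bundle $\cO_\cC(1)$. For $m=2n-2r$, the variety $\cC$, embedded by the complete linear system of $\cO_\cC(1)$, is the VMRT of the symplectic Grassmannian $\IG(r,2n)$ of isotropic $r$-dimensional subspaces of $\C^{2n}$.

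\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold of Picard number one with a beautiful family of rational curves whose tangent map is a morphism. Suppose that, for all $x\in X$, the map $\tau_x$ is projectively equivalent to the embedding $\cC\hookrightarrow\P(H^0(\cC,\cO_\cC(1)))$. Then $m$ is even and $X\cong\IG(r,2r+m)$.
\end{theorem}

The main theorem of \cite{OSWa} is the case $m=2n-2r$, $2\le r\le n-1$. The parity of $m$ need not be assumed, since it comes out of the proof.

\subsection{Twisted bundles}\label{ssec:twisted}

The VMRT's define projective bundles on $X$ that are not known in advance to come from vector bundles (see \cite{OSWa2}). We handle this with twisted bundles \cite{Ca}, for which we need only the definition and two formal properties.

Fix a cover of $X$ by Stein open sets $X_i$, and a \v{C}ech $2$-cocycle $(\alpha_{ijk})$ with values in $\cO_X^*$. Let $Y\to X$ be a holomorphic map and $w\in\Z$. A {\it bundle of weight $w$} on $Y$ is a collection of vector bundles $\cW_i$ on the preimages of the $X_i$, with isomorphisms $g_{ij}=g_{ji}^{-1}:\cW_j\to\cW_i$ on the overlaps such that
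$$g_{ij}\,g_{jk}=\alpha_{ijk}^{\,w}\,g_{ik}.$$
Bundles of weight zero are ordinary vector bundles. Morphisms between bundles of equal weight, exact sequences, pullbacks and direct images are defined over each $X_i$. Weights add under tensor product and change sign under duality.

\smallskip
\noindent{\it Untwisting.} Suppose that $Y$ carries a line bundle $\cT$ of weight one. Tensoring each bundle of weight $w$ with $\cT^{-w}$ turns it into an ordinary bundle. This operation respects exact sequences, duals and tensor products, and does not change bundles of weight zero.

\smallskip
\noindent{\it Extensions.} Let $\cW'$ and $\cW''$ be bundles of weight $w$ on $X$. A class $\xi$ in the ordinary cohomology group $H^1(X,\cW'\otimes\cW''^\vee)$ is represented by a cocycle $(\xi_{ij})$ on our Stein cover. Gluing the bundles $\cW'_i\oplus\cW''_i$ by the maps $(1+\xi_{ij})\circ(g'_{ij}\oplus g''_{ij})$ gives an extension of $\cW''$ by $\cW'$, of weight $w$. After pulling back to $Y$ and untwisting, it becomes the ordinary extension defined by the pullback of $\xi$.

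\section{Projective geometry}\label{sec:proj}

\subsection{Setup}

From now on $X$ and its family satisfy the hypotheses of Theorem \ref{thm:main}. By Remark \ref{rem:O1}, these mean that each pair $(\cM_x,(\Omega_{\cU/\cM})_{|\cM_x})$ is isomorphic to $(\cC,\cO_\cC(1))$, and that the natural map $\Omega_X\to q_*\Omega_{\cU/\cM}$ is an isomorphism. In particular
\begin{equation}\label{eq:dims}
d=\dim\cC=r+m-1,\qquad \dim X=h^0(\cC,\cO_\cC(1))=rm+\tbinom{r+1}{2}.
\end{equation}

\subsection{Projective geometry of the VMRT}\label{ssec:fiber}

Write $\cC$ as the projective bundle $\pi:\P(\cO(1)\oplus\cO^m)\to\P^{r-1}$. Let $B$ be the tautological line bundle of this presentation and let $A:=\pi^*\cO(1)$, so that $\cO_\cC(1)=A\otimes B$. The sections of $B$ exhibit $\cC$ as the blow-up of $\P^{r+m-1}$ along $\P^{m-1}$. Thus $A$ and $B$ form a basis of $\Pic(\cC)$ and span the nef cone, and only $B$ is big. Hence every automorphism of $\cC$ preserves the classes of $A$ and $B$.

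Set $S:=H^0(A)$, $R:=H^0(B)$ and $N:=H^0(B\otimes A^{-1})$. Pushing forward by $\pi$, we find that $H^1(B)=0$, that $N$ is spanned by one section $z$, and that
$$R=zS\oplus Q,\qquad H^0(A\otimes B)=z\Sym^2S\oplus(S\otimes Q),$$
where $\dim S=r$ and $\dim Q=m$. So multiplication of sections gives an exact sequence
\begin{equation}\label{eq:mult}
\shse{N\otimes\ext^2S}{S\otimes R}{H^0(A\otimes B)},
\end{equation}
in which $z\otimes(s\wedge t)$ is sent to $s\otimes zt-t\otimes zs$.

For $c\in\cC$, let $S'_c\subset S$ and $R'_c\subset R$ be the hyperplanes of sections vanishing at $c$, and let $P\cong\P^m$ be the fiber of $\pi$ through $c$. The restriction $R\to H^0(P,\cO_P(1))$ is surjective, with kernel $zS'_c$. The Euler sequences of $\P^{r-1}$ and $P$ then give natural isomorphisms
\begin{equation}\label{eq:euler}
S'_c\cong\Omega_{\P^{r-1},\pi(c)}\otimes A_c,\qquad R'_c/zS'_c\cong\Omega_{P,c}\otimes B_c.
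\end{equation}

\subsection{Relative projective geometry}\label{ssec:relative}

By the Fischer--Grauert theorem \cite[Theorem I.10.1]{BPV}, a smooth proper holomorphic map with isomorphic fibers is locally trivial. Cover $X$ by small geodesic balls $X_i$ of a K\"ahler metric, so that $q^{-1}(X_i)\cong X_i\times\cC$ and the nonempty intersections of the $X_i$ are Stein and contractible. Let $\cA_i$ be the pullback of $A$ to $q^{-1}(X_i)$.

Over $X_i\cap X_j$, the bundles $\cA_i$ and $\cA_j$ are isomorphic on every fiber of $q$. They therefore differ by a line bundle on $X_i\cap X_j$, which is trivial. Choose isomorphisms $g_{ij}=g_{ji}^{-1}:\cA_j\to\cA_i$. The functions $\alpha_{ijk}:=g_{ij}g_{jk}g_{ki}$ are constant on the fibers of $q$, and form a $2$-cocycle on $X$. All weights will refer to this cocycle.

The $\cA_i$ define a line bundle $\cA$ of weight $1$ on $\cU$. The line bundle $\cB:=\Omega_{\cU/\cM}\otimes\cA^{-1}$ has weight $-1$, and over each $X_i$ it is the pullback of $B$. Hence
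$$\cS:=q_*\cA,\qquad \cR:=q_*\cB,\qquad \cN:=q_*(\cB\otimes\cA^{-1})$$
are bundles on $X$ of ranks $r$, $r+m$, $1$ and of weights $1$, $-1$, $-2$, and $R^1q_*\cB=0$.

The maps in Section \ref{ssec:fiber} are all natural, so they globalize. Multiplication embeds $\cN\otimes\cS$ in $\cR$ as a subbundle, and (\ref{eq:mult}) becomes
\begin{equation}\label{eq:cotangent}
\shse{\cN\otimes\ext^2\cS}{\cS\otimes\cR}{\Omega_X}.
\end{equation}
Define bundles $\cS'$, $\cR'$ and $\cK$ on $\cU$ by the exact sequences
\begin{gather}
\shse{\cS'}{q^*\cS}{\cA},\qquad \shse{\cR'}{q^*\cR}{\cB},\label{eq:eval}\\
\shse{q^*\cN\otimes\cS'}{\cR'}{\cK}.\label{eq:K}
\end{gather}
By (\ref{eq:euler}), the relative cotangent sequence of $\cU\to\P(\cS)\to X$ reads
\begin{equation}\label{eq:vertical}
\shse{\cS'\otimes\cA^{-1}}{\Omega_{\cU/X}}{\cK\otimes\cB^{-1}}.
\end{equation}

\begin{remark}
On a symplectic Grassmannian, a point of $\cU$ is a flag $V_{r-1}\subset V_r\subset V_{r+1}$, with $V_r$ isotropic and $V_{r+1}\subset V_{r-1}^\perp$. There one can take $\cA=V_r/V_{r-1}$ and $\cB=(V_{r+1}/V_r)^\vee$. Then $\cS$ is the universal subbundle and $\cR^\vee$ is the universal quotient.
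\end{remark}

\subsection{Restriction to rational curves}

On each fiber $\ell$ of $p$ we untwist by the line bundle $\cT_\ell:=\cA_{|\ell}\otimes\cO(1)$, which has weight one. All restrictions to $\ell$ are thus regarded as ordinary bundles. Since $\cA\otimes\cB=\Omega_{\cU/\cM}$, we have
$$\cA_{|\ell}\cong\cB_{|\ell}\cong\cO(-1).$$

\begin{proposition}\label{prop:split}
For every $\ell$, the bundles $\cN_{|\ell}$ and $\cS'_{|\ell}$ are trivial, and
$$\cS_{|\ell}\cong\cO(-1)\oplus\cO^{r-1},\qquad \cR_{|\ell}\cong\cO(-1)\oplus\cO^{r+m-1}.$$
\end{proposition}

\begin{proof}
Set $k:=\deg\cK_{|\ell}$ and $h:=-\deg\cN_{|\ell}$. Restricting (\ref{eq:vertical}) to $\ell$, tensoring with $\cO(-1)$ and using Lemma \ref{lem:vertical}, we get
\begin{equation}\label{eq:key}
\shse{\cS'_{|\ell}}{\cO^d}{\cK_{|\ell}}.
\end{equation}
Hence $k\ge0$ and $\deg\cS'_{|\ell}=-k$. Next, $h$ is the degree on $\ell$ of the ordinary line bundle $\cB\otimes\cA^{-1}\otimes q^*\cN^{-1}$, which has a nonzero section by the definition of $\cN$. This degree can be computed on a general fiber of $p$, so $h\ge0$.

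The sequences (\ref{eq:eval}) and (\ref{eq:K}) give
$$\deg\cS_{|\ell}=-1-k,\qquad\deg\cR_{|\ell}=-1-(r-1)h.$$
Substituting in (\ref{eq:cotangent}), we obtain
\begin{align*}
-K_X\cdot\ell&=(r+m)(1+k)+r\big(1+(r-1)h\big)-(r-1)(1+k)-\tbinom r2h\\
&=(r+m+1)+(m+1)k+\tbinom r2h.
\end{align*}
But $-K_X\cdot\ell=r+m+1$ by Lemma \ref{lem:vertical} and (\ref{eq:dims}). Therefore $k=h=0$.

Thus $\cN_{|\ell}$ is trivial. By (\ref{eq:key}), $\cK_{|\ell}$ and the dual of $\cS'_{|\ell}$ are globally generated of degree zero, hence trivial. So is $\cR'_{|\ell}$, by (\ref{eq:K}). Finally, the sequences (\ref{eq:eval}) split on $\ell$, because $\Ext^1(\cO(-1),\cO)=0$.
\end{proof}

\section{The tautological sequence on $X$}\label{sec:taut}

We now put $\cS$ and $\cR^\vee$ together into a trivial bundle. Both have weight one, so $\cS\otimes\cR$ is an ordinary vector bundle.

\begin{lemma}\label{lem:class}
There is a class $\xi\in H^1(X,\cS\otimes\cR)$ whose restriction to every $\ell$ is nonzero.
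\end{lemma}

\begin{proof}
Tensoring the first sequence in (\ref{eq:eval}) with $\cB$ gives a sequence of ordinary bundles
$$\shse{\cS'\otimes\cB}{q^*\cS\otimes\cB}{\Omega_{\cU/\cM}}.$$
By Proposition \ref{prop:split}, $\cS'\otimes\cB$ restricts to $\cO(-1)^{r-1}$ on every fiber of $p$, so all its cohomology groups vanish. Since $R^1q_*\cB=0$, we get isomorphisms
$$H^1(X,\cS\otimes\cR)\cong H^1(\cU,q^*\cS\otimes\cB)\cong H^1(\cU,\Omega_{\cU/\cM}).$$
Their composition is pullback by $q$, followed by the map induced by $q^*(\cS\otimes\cR)\to\Omega_{\cU/\cM}$. Let $\xi$ correspond to the image in $H^1(\cU,\Omega_{\cU/\cM})$ of a K\"ahler class $\kappa\in H^1(X,\Omega_X)$. Then $\xi_{|\ell}$ maps to $(q^*\kappa)_{|\ell}\in H^1(\ell,\Omega_\ell)$, which is nonzero because $q_{|\ell}$ is not constant.
\end{proof}

\begin{proposition}\label{prop:taut}
There is a line bundle $\cT$ of weight one on $X$, with $\cT_{|\ell}\cong\cT_\ell$ for all $\ell$, such that after untwisting by $\cT$ we have an exact sequence
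\begin{equation}\label{eq:taut}
\shse{\cS}{V\otimes\cO_X}{\cR^\vee},
\end{equation}
where $V$ is a vector space of dimension $2r+m$.
\end{proposition}

\begin{proof}
Let $0\to\cS\to\cV\to\cR^\vee\to0$ be the extension of weight one defined by $\xi$. By Proposition \ref{prop:split},
$$\Ext^1(\cR^\vee_{|\ell},\cS_{|\ell})=\Ext^1(\cO(1),\cO(-1))\cong\C,$$
since the other summands contribute nothing. As $\xi_{|\ell}\ne0$, the extension restricts on $\ell$ to the direct sum of the Euler sequence $0\to\cO(-1)\to\cO^2\to\cO(1)\to0$ and a sequence of trivial bundles. So $\cV_{|\ell}$, untwisted by $\cT_\ell$, is trivial.

The ordinary bundle $\cEnd(\cV)$ is then trivial, by Lemma \ref{lem:trivial}. Hence evaluation at a point $x$ is an isomorphism of algebras $H^0(X,\cEnd(\cV))\to\End(\cV_x)$, and there is a global idempotent $e$ of rank one at $x$. Its rank equals its trace, which is constant. Thus the image $\cT$ of $e$ is a line bundle of weight one and a direct summand of $\cV$. It follows that $\cV\otimes\cT^{-1}$ is a direct summand of the trivial bundle $\cEnd(\cV)$, so it is trivial too. This gives (\ref{eq:taut}). Finally, $\cV\otimes\cT^{-1}$ and $\cV\otimes\cT_\ell^{-1}$ are both trivial on $\ell$, which forces $\cT_{|\ell}\cong\cT_\ell$.
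\end{proof}

From here on all bundles are untwisted by $\cT$. They are ordinary vector bundles, and their restrictions to $\ell$ are those computed in Section \ref{sec:proj}. The sequence (\ref{eq:taut}) defines a morphism
$$\varphi:X\lra\Gr(r,V),\qquad x\longmapsto\cS_x,$$
to the Grassmannian of $r$-dimensional subspaces of $V$. The line bundle $\varphi^*\cO(1)=\det\cS^\vee$ has degree one on $\ell$. It is therefore ample, and $\varphi$ is finite.

\section{Construction of the symplectic form and conclusion}\label{sec:form}

\begin{proposition}\label{prop:form}
There is a nondegenerate skew-symmetric form on $V$ for which all the subspaces $\cS_x$ are isotropic.
\end{proposition}

\begin{proof}
The line bundle $\cN$ is trivial, by Proposition \ref{prop:split} and Lemma \ref{lem:trivial}. Together with the dual of (\ref{eq:taut}), this gives inclusions of subbundles
$$\cS\cong\cN\otimes\cS\hookrightarrow\cR\hookrightarrow V^\vee\otimes\cO_X,$$
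where $\cR_x$ is the annihilator of $\cS_x$. By (\ref{eq:taut}), the obstruction to extending the composition from $\cS$ to $V\otimes\cO_X$ lies in
$$\Ext^1(\cR^\vee,V^\vee\otimes\cO_X)=V^\vee\otimes H^1(X,\cR)=V^\vee\otimes H^1(\cU,\cB).$$
This group is zero, because $\cB$ has degree $-1$ on the fibers of $p$. We obtain a linear map $\omega:V\to V^\vee$ such that, for every $x\in X$,
\begin{equation}\label{eq:iso}
\omega\text{ is injective on }\cS_x,\qquad\text{and}\qquad\omega(s)(t)=0\ \text{ for all }s,t\in\cS_x.
\end{equation}

We claim that $\Sigma:=\bigcup_x\cS_x$ is all of $V$. This set is closed, since $X$ is complete. Let $Z\subset V^r$ be the variety of ordered bases $(s_1,\dots,s_r)$ of the subspaces $\cS_x$. As $\varphi$ is finite, (\ref{eq:dims}) gives
$$\dim Z=\dim X+r^2=r\dim V-\tbinom r2.$$
On the other hand, $s_1$ lies in $\Sigma$. Once $s_1,\dots,s_j$ are chosen, (\ref{eq:iso}) shows that $s_{j+1}$ is annihilated by the $j$ independent linear forms $\omega(s_1),\dots,\omega(s_j)$. Hence
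$$\dim Z\le\dim\Sigma+\sum_{j=1}^{r-1}(\dim V-j)=\dim\Sigma+(r-1)\dim V-\tbinom r2.$$
So $\dim\Sigma\ge\dim V$, which proves the claim.

Every nonzero $v\in V$ thus belongs to some $\cS_x$, and (\ref{eq:iso}) yields $\omega(v)(v)=0$ and $\omega(v)\ne0$. In other words, $\omega$ is skew-symmetric and nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:form}, $\dim V=2r+m$ is even, and $\varphi$ maps $X$ into the symplectic Grassmannian $G:=\IG(r,V)$. The manifold $G$ is cut out transversally in $\Gr(r,V)$ by a section of the second exterior power of the dual universal subbundle. Therefore
$$\dim G=r(r+m)-\tbinom r2=\dim X,\qquad \cO(-K_G)=\cO_G(r+m+1).$$
In particular the finite morphism $\varphi:X\to G$ is surjective. Its ramification divisor is effective, and has degree
$$(K_X-\varphi^*K_G)\cdot\ell=-(r+m+1)+(r+m+1)=0$$
on $\ell$, so it is zero. Hence $\varphi$ is \'etale. Since $G$ is simply connected, $\varphi$ is an isomorphism.
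\end{proof}

\end{document}
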